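\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bm}{{\bf m}}
\newcommand{\hh}{\mathsf{h}}
\allowdisplaybreaks
\title{Degrees of Freedom Do Not Scale with Antennas:\\ Multi-Way Relay Counterexamples to Spatial Scale Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We disprove the spatial scale invariance conjecture of Wang, Gou and Jafar, which asserts that multiplying the number of antennas at every node of a generic wireless network by $q$ multiplies its degrees of freedom (DoF) by $q$. The counterexample is a MIMO $Y$ channel, with one relay, unicast messages, no direct links and fully generic channel matrices. We give one antenna configuration, two message sets and an absolute constant $\delta>0$ with the following properties. For the first set, the DoF per message equal $q/2$ for every $q\geq2$, but are at most $1/2-\delta$ for $q=1$. For the second set, they equal $1/2$ for $q=1$, but are at most $(1/2-\delta)q$ for every $q\geq 2$. The conjecture therefore fails in both directions, and the spatially normalized DoF of a network can strictly exceed its DoF. Achievability uses linear beamforming over two time slots. The converse is information theoretic and covers nonlinear codes, arbitrary block lengths and feedback. The underlying reason is that a message set can force the users to test whether two quantities determined by the channel commute. These quantities are scalars when $q=1$ and generic matrices otherwise.
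\end{abstract}

\section{Introduction}

Many DoF results for MIMO networks are proved after a \emph{spatial extension}. One multiplies all antenna numbers by an integer $q$, designs a beamforming scheme for the larger generic network, and divides the resulting DoF by $q$. The best value obtained in this way is the \emph{spatially normalized DoF} \cite{WGJ}. It is the metric in which Wang \cite{Wang} characterized the 4-user relay MIMO $Y$ channel and the two-way relay MIMO $X$ channel for all antenna numbers. Its use rests on the expectation, stated in \cite{Wang}, that antennas are interchangeable with time and frequency as far as DoF are concerned.

\subsection{The Problem}

Wang, Gou and Jafar \cite{WGJ} formulated this expectation as a conjecture for all wireless networks. Let $d(q)$ denote the DoF of a network, for almost all channel realizations, after every antenna number has been multiplied by $q$. The \emph{spatial scale invariance conjecture} states that
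\begin{equation}\label{eq:conj}
d(q)=q\,d(1).
\end{equation}
Neither inequality in (\ref{eq:conj}) is automatic. Using the original network $q$ times produces block diagonal channel matrices, and these form a null set among the channels of the larger network. We ask whether (\ref{eq:conj}) holds for multi-way relay networks.

\subsection{Prior Work}

The MIMO $Y$ channel and signal alignment for network coding were introduced in \cite{LLC}. Its DoF are known for three users with arbitrary antenna numbers \cite{COS} and for four users with equal antenna numbers \cite{Wang}. For more users they are known on certain ranges of the antenna ratio \cite{WY,LT}. All these formulas are homogeneous in the antenna numbers, as (\ref{eq:conj}) predicts. So are the known results for MIMO interference channels \cite{WGJ,GMK} and $X$ networks \cite{SGJ}, and a recent capacity formula for generic distributed linear computation \cite{Sun}. In several of these settings, asymptotic alignment \cite{CJ,MGMK} works on the individual entries of the channel matrices and is insensitive to their size. We know of no earlier counterexample with generic channels.

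Our construction borrows from wired network coding. Reading decoding requirements as a directed graph on which outgoing labels are functions of incoming ones is the guessing game viewpoint of Riis \cite{Riis}. Networks built from matroids appear in \cite{DFZ}. The Pappus configuration, whose closure classically expresses commutativity, separates scalar from vector codes in \cite{SA,ESG}, and related configurations encode group relations in entropy in \cite{KY}. Our converse uses the conditionally independent copies of Zhang and Yeung \cite{ZY}. The wired separations do not contradict (\ref{eq:conj}), because a vector code is always available by coding over time.

\subsection{Contribution}

We show that (\ref{eq:conj}) is false for the MIMO $Y$ channel. For an explicit antenna configuration, doubling all antennas more than doubles the DoF of one message set and less than doubles the DoF of another. The two sets differ in two messages.

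The new ingredient is a way to make the \emph{channel} dictate the coefficients of the network code. We choose the antenna numbers so that any code which fills the relay's signal space must combine two signals with coefficients determined by the channel. The messages are arranged so that each coefficient is used twice, around a hexagon. A commutator results, and it is trivial exactly when $q=1$. Coding over time cannot change it.

\subsection{Significance}

First, the result settles a general conjecture on MIMO networks, and does so within the class of multi-way relay networks to which \cite{Wang} applies spatial normalization. Second, a scheme for a spatially extended network need not have any counterpart, linear or not, in the original network. Spatially normalized DoF are therefore a different quantity from DoF. Third, the DoF region of the $Y$ channel with arbitrary antennas cannot be described by any formula that is homogeneous in the antenna numbers.

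Our example has unequal antenna numbers and activates only some of the messages. It does not decide (\ref{eq:conj}) for the fully symmetric $Y$ channel. We make no attempt to optimize the number of users or the gap $\delta$.

\section{System Model}\label{sec:model}

There are $K$ users and one relay, all full duplex. At scale $q$, user $i$ has $qM_i$ antennas and the relay has $qN$. The relay and user $i$ receive
\begin{equation}
Y_R(t)=\sum_i \bH_iX_i(t)+Z_R(t),\qquad Y_i(t)=\bar\bH_iX_R(t)+Z_i(t).
\end{equation}
The noises are independent standard complex Gaussian vectors, and each node has average power at most $P$. The uplink coefficients are drawn independently from distributions with densities, and so are the downlink coefficients. The two directions may be independent or reciprocal. All coefficients stay constant and are known everywhere.

Messages are independent and uniform, and each has one sender and one recipient. The signal $X_i(t)$ may depend on the messages sent by user $i$ and on $Y_i^{t-1}$. The signal $X_R(t)$ depends on $Y_R^{t-1}$. User $i$ decodes from $Y_i^n$ and its own messages. Given a set of active messages, let $R^*(P)$ be the supremum of the rates that all of them can achieve simultaneously with vanishing error probability. The DoF per message are
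\[
d(q)=\limsup_{P\to\infty}R^*(P)/\log P,
\]
and the spatially normalized DoF are $\sup_q d(q)/q$.

\medskip\noindent{\bf Users.} We take $K=90$ and $N=59$, with the following users.
\begin{center}
\begin{tabular}{lll}
role & users & $M_i$\\ \hline
taps & $T_0,\dots,T_8$ & 12 for $T_7$, otherwise 3\\
adders & $A_0,\dots,A_8$ & 3\\
combiner & $C$ & 6\\
gain users & $G_1,G_2,G_3$ & 1\\
checkers & $D_0,\dots,D_6$ & 3\\
hubs & $B,F$ & 59\\
listeners & $L_1,\dots,L_{59}$ & 3
\end{tabular}
\end{center}

\noindent{\bf Messages.} An arc $i\to j$ denotes a message \emph{wanted by $i$ and sent by $j$}. With this orientation, a user knows the messages on its incoming arcs and must decode those on its outgoing arcs. For $s=1,\dots,6$ let $g(s)\in\{1,2,3\}$ be congruent to $s$ modulo 3. Both message sets contain the following arcs.
\begin{itemize}
\item Ring 1: $T_7\to A_1\to T_1\to A_3\to T_3\to A_5\to T_5\to A_7\to T_7$.
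\item Ring 2: $T_8\to A_2\to T_2\to A_4\to T_4\to A_6\to T_6\to A_0\to T_0\to A_8\to T_8$.
\item $B\to A_p$ for $0\le p\le8$, and $F\to A_p$ for $1\le p\le8$.
\item $T_7\to C$, $T_8\to C$, and $C\to G_g$ for $g=1,2,3$.
\item $T_{s-1}\to D_s$, $T_s\to D_s$, $G_{g(s)}\to D_s$ and $D_s\to B$, for $1\le s\le6$.
\item $T_0\to D_0$ and $D_0\to F$.
\item The \emph{background} arcs $L_k\to B$ for $1\le k\le59$.
\end{itemize}
Each set has two further arcs:
\[
\mbox{Set I: }\ F\to A_0,\ \ T_6\to D_0;\qquad\qquad \mbox{Set II: }\ L_1\to A_0,\ \ T_8\to D_0.
\]
Each set thus consists of 59 background messages and 68 other messages, which we call \emph{main} messages.

{\it Notations:} We write $c_p$ for the message on $A_p\to T_p$, and $v_g$ for the message on $C\to G_g$. For $0\le s\le6$, $m_s$ is the message on the arc leaving $D_s$. We put $\bm=(m_1,\dots,m_6)$, $u_1=c_7$ and $u_2=c_8$. The tap $T_p$ lies on ring $\sigma(p)$, where $\sigma(p)=1$ for odd $p$ and $\sigma(p)=2$ for even $p$.

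\section{Main Results}\label{sec:results}

Let $d_{\rm I}(q)$ and $d_{\rm II}(q)$ be the DoF per message of the two sets. For each $q$, all statements hold for almost every channel realization.

\subsection{Failure of Spatial Scale Invariance}

\begin{lemma}\label{lem:conv}
(DoF Converse) For all $q$, both $d_{\rm I}(q)$ and $d_{\rm II}(q)$ are at most $q/2$. Moreover, there is an absolute constant $\delta>0$ such that $d_{\rm I}(1)\le 1/2-\delta$, and $d_{\rm II}(q)\le(1/2-\delta)q$ for all $q\ge2$.
\end{lemma}
{\it Proof:} See Section \ref{sec:conv}.\hfill\QED

\begin{lemma}\label{lem:ach}
(DoF Achievability) Linear beamforming over two time slots achieves $q/2$ DoF per message for Set I when $q\ge2$, and for Set II when $q=1$.
\end{lemma}
{\it Proof:} See Section \ref{sec:ach}.\hfill\QED

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that, for every $q\ge2$,
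\[
d_{\rm I}(1)+\delta\ \le\ \frac{d_{\rm I}(q)}{q}=\frac12,\qquad\qquad
\frac{d_{\rm II}(q)}{q}+\delta\ \le\ d_{\rm II}(1)=\frac12 .
\]
\end{theorem}
{\it Proof:} Combine Lemmas \ref{lem:conv} and \ref{lem:ach}.\hfill\QED

\begin{corollary}
The spatially normalized DoF of Set I strictly exceed its DoF. If $\mathcal D(q)$ denotes the DoF region of the $Y$ channel of Section \ref{sec:model} with all unicast messages allowed, then for each $q\geq 2$ neither of $\mathcal D(q)$ and $q\mathcal D(1)$ contains the other.
\end{corollary}
{\it Proof:} Apply Theorem \ref{thm:main}, assigning rate zero to the inactive messages.\hfill\QED

\subsection{The Commutator Determined by the Channel}

We divide the 29 users other than hubs and listeners into three groups.
\begin{itemize}
\item \emph{Side 1} consists of the users on ring 1, with $33q$ antennas in total.
\item \emph{Side 2} consists of the users on ring 2 and $D_0$, also with $33q$ antennas.
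\item The \emph{core} consists of $C,D_1,\dots,D_6,G_1,G_2,G_3$, with $27q$ antennas.
\end{itemize}
Let $\bH$ be the $59q\times93q$ uplink matrix of these users. One side and the core together have $60q$ antennas, exactly $q$ more than the relay. Hence, for $\sigma=1,2$, there is almost surely a unique $93q\times q$ matrix $\bx^{(\sigma)}$ such that
\begin{itemize}
\item $\bH\bx^{(\sigma)}=0$,
\item $\bx^{(\sigma)}$ is supported on side $\sigma$ and the core, and
\item the block of $\bx^{(\sigma)}$ belonging to $G_1$ is $\bI_q$.
\end{itemize}
Its columns span all null vectors of $\bH$ with that support. Put $\bx=[\bx^{(1)}\ \bx^{(2)}]$, and let $\mu_g$ and $\nu_g$ be the $q\times q$ blocks of $\bx^{(1)}$ and $\bx^{(2)}$ belonging to $G_g$.

\medskip\noindent{\bf Definition 1:} For $s=1,\dots,6$, let $(\alpha_s,\beta_s)=(\mu_{g(s)},\nu_{g(s)})$ if $s$ is odd and $(\alpha_s,\beta_s)=(\nu_{g(s)},\mu_{g(s)})$ if $s$ is even. Define
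\begin{equation}\label{eq:theta}
\Theta=(\alpha_6^{-1}\beta_6)(\alpha_5^{-1}\beta_5)\cdots(\alpha_1^{-1}\beta_1).
\end{equation}
With $\kappa_g=\mu_g^{-1}\nu_g$ we have $\kappa_1=\bI$, and therefore $\Theta=\kappa_3^{-1}\kappa_2\kappa_3\kappa_2^{-1}$.

\begin{lemma}\label{lem:gen}
Consider the pairs $(\bx,\bH)$ in which $\bx$ has the supports and normalization above, ${\rm rank}\,\bx=2q$, and $\bH\bx=0$. They form an irreducible variety, and any property that holds on a nonempty Zariski open subset of it holds for almost every $\bH$. Almost surely,
\begin{itemize}
\item[(a)] all $\mu_g,\nu_g$ are invertible, and the stacked $3q\times q$ matrices $\mu=(\mu_g)$ and $\nu=(\nu_g)$ satisfy ${\rm rank}\,[\mu\ \nu]=2q$;
\item[(b)] $\Theta=1$ if $q=1$, and $\Theta-\bI$ is invertible if $q\ge2$.
\end{itemize}
\end{lemma}
{\it Proof:} See Appendix \ref{app:gen}.\hfill\QED

\section{DoF Converse: Proof of Lemma \ref{lem:conv}}\label{sec:conv}

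We first describe the argument informally for linear schemes. Consider the changes in the messages that the relay cannot see. At $q/2$ DoF per message, $u_1,u_2,m_0,\dots,m_6$ must vary freely under such changes. The channel then forces $G_g$ to transmit $\mu_g\xi_1+\nu_g\xi_2$, where $\xi_\sigma$ encodes $u_\sigma$. Each $c_p$ is $\xi_{\sigma(p)}$ plus a mask supplied by the hubs. For fixed $\bm$, checker $D_s$ forces the mask of $c_s$ to be $-\alpha_s^{-1}\beta_s$ times the mask of $c_{s-1}$. So the mask of $c_6$ is $\Theta$ times the mask of $c_0$. Set I needs these two masks to differ, and Set II needs them to agree.

We now give the information theoretic proof, which assumes no linearity.

\subsection{Nine Independent Messages}

Fix a channel satisfying Lemma \ref{lem:gen}. Consider codes of length $n$ and rate $R$ per message, and let $W$ be the tuple of all 127 messages. Let $\Omega$ consist of $Y_R^n$ and all downlink noise sequences. Every $Y_i^n$ is a function of $\Omega$. Hence $X_i^n$ is a function of $\Omega$ and the messages entering $i$. By Fano's inequality, the messages leaving $i$ have entropy $o(nR)$ given $\Omega$ and the messages entering $i$. In particular, the messages wanted by listeners have entropy $o(nR)$ given $\Omega$.

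Suppose $\Omega$ and the nine messages $u_1,u_2,m_0,\dots,m_6$ are known. Following the arcs out of the hubs, around the rings, and then through $C$ and the $G_g$, we recover every message. So $H(W|\Omega)\le 9nR+o(nR)$. The downlink noises are independent of $W$, so $I(W;\Omega)\le h(Y_R^n)-h(Z_R^n)\le 59qn\log P+O(n)$. Therefore
\begin{equation}\label{eq:count}
127nR-59qn\log P-O(n)\ \le\ H(W|\Omega)\ \le\ 9nR+o(nR).
\end{equation}
This gives $d(q)\le 59q/118=q/2$ for both sets.

For the strict bounds, assume that we are in one of the two cases
\[
\mbox{(I) Set I with $q=1$,}\qquad\qquad\mbox{(II) Set II with $q\ge2$.}
\]
Suppose that $R=(1/2-\epsilon)q\log P$ is achievable along a sequence $P\to\infty$, where $0<\epsilon\le1/4$. For each $P$, take $n$ large enough that the error probability tends to zero along the sequence. We will show that $\epsilon$ is at least an absolute constant.

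\medskip\noindent{\bf Conventions.} Write $\hh(\cdot)=H(\cdot|\Omega)/(nR)$.
\begin{itemize}
\item A quantity is \emph{negligible} if its absolute value is at most $C_0\epsilon+o(1)$, where $C_0$ is an absolute constant. We write $\approx$ for equality up to a negligible quantity.
\item $V$ \emph{determines} $U$ if $\hh(U|V)\approx0$, and $U$ is \emph{trivial} if $\hh(U)\approx0$.
\item \emph{Independent} means that the corresponding mutual information, computed with $\hh$, is negligible.
\item A length-$n$ signal inside $\hh$ is rounded componentwise to the Gaussian integers.
\end{itemize}
Given the roundings of several signals, the rounding of a fixed linear combination of them has entropy $O(n)$. Thus signals determine their fixed linear combinations. The rounded noise has entropy $O(n)$, so it is trivial. Constants depending on $q$ or on the channel enter only through such $O(n)$ terms, which contribute $o(1)$ to $\hh$. The number of steps below does not depend on $q$ or on the channel, so $C_0$ stays absolute.

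We repeatedly use the following rule.
\begin{quote}
$(\ast)$ If $(S,V)$ determines $U$, $(S,V')$ determines $U$, and $V,V'$ are independent given $S$, then $S$ determines $U$.
\end{quote}
It follows from the inequality $H(U|S)\le H(U|S,V)+H(U|S,V')+I(V;V'|S)$.

Every message has $\hh\le1$. By (\ref{eq:count}),
\begin{equation}\label{eq:nine}
\hh(u_1,u_2,m_0,\bm)\approx9 .
\end{equation}
So these nine messages are independent, each with $\hh\approx1$. The arcs give three more facts.
\begin{itemize}
\item[(F1)] Given $(m_0,\bm)$, each of $c_p$ and $u_{\sigma(p)}$ determines the other, as one sees by going around the ring. Also, $(u_\sigma,m_0,\bm)$ determines all messages sent by side $\sigma$.
\item[(F2)] $(u_1,u_2)$ determines $v_1,v_2,v_3$.
\item[(F3)] For $1\le s\le6$, the triple $\ell_s=(c_{s-1},c_s,v_{g(s)})$ determines $m_s$.
\end{itemize}
Since $v_g$ can leave $G_g$ only through its transmitted signal, one further fact holds. It is proved in Appendix \ref{app:signal}.
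\begin{itemize}
\item[(F4)] $X_{G_g}^n$ determines $v_g$.
\end{itemize}

\subsection{The Channel Fixes the Signals of the Gain Users}

By Lemma \ref{lem:gen}(a), we can complete $[\mu\ \nu]$ to an invertible matrix $[\mu\ \nu\ \lambda]$. Define $q$-dimensional signals $\xi_1,\xi_2,\xi_3$, at each time, by
\begin{equation}\label{eq:xi}
X_{G_g}=\mu_g\xi_1+\nu_g\xi_2+\lambda_g\xi_3,\qquad g=1,2,3.
\end{equation}

By (F1), $(u_2,m_0,\bm)$ determines the signals of side 2, the hubs and the listeners. Subtracting them from $Y_R$ shows that it determines $\sum\bH_iX_i$, where the sum runs over side 1 and the core. The null space of this map is spanned by $\bx^{(1)}$. The linear functions $\xi_2$ and $\xi_3$ vanish on $\bx^{(1)}$, so they are linear functions of that sum. Hence $(u_2,m_0,\bm)$ determines $(\xi_2,\xi_3)$.

By (F2), so does $(u_1,u_2)$. By $(\ast)$ and (\ref{eq:nine}), $u_2$ alone determines $(\xi_2,\xi_3)$. In the same way, $u_1$ determines $(\xi_1,\xi_3)$. One more use of $(\ast)$ gives
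\begin{equation}\label{eq:anchor}
u_1\mbox{ determines }\xi_1,\qquad u_2\mbox{ determines }\xi_2,\qquad \xi_3\mbox{ is trivial.}
\end{equation}

\subsection{Going Around the Hexagon}

By (F3), $\hh(\ell_s|\bm)\le\hh(\ell_s|m_s)$, which is at most $2$ up to a negligible quantity. By (F1), $(\ell_s,m_0,\bm)$ determines $(u_1,u_2)$, so $\hh(\ell_s|m_0,\bm)$ is at least $2$ up to a negligible quantity. Thus
\begin{equation}\label{eq:indep}
m_0\mbox{ and }\ell_s\mbox{ are independent given }\bm .
\end{equation}

For $s=1,\dots,6$, draw a copy $W^{(s)}$ from the conditional law of $W$ given $(\Omega,\bm,\ell_s)$. The six copies are drawn independently of one another given $(W,\Omega)$. Then $(W^{(s)},\Omega)$ has exactly the law of $(W,\Omega)$, and $W^{(s)}$ agrees with $W$ on $\bm$ and $\ell_s$. A superscript $(s)$ denotes a quantity computed from $(W^{(s)},\Omega)$. Put
\[
S=(\bm,m_0^{(1)},\dots,m_0^{(6)}).
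\]
Conditional independence of the copies gives
\[
I(m_0^{(1)},\dots,m_0^{(6)};W|\bm,\Omega)\le\sum_{s=1}^6 I(m_0^{(s)};W|\bm,\Omega)=\sum_{s=1}^6 I(m_0;\ell_s|\bm,\Omega).
\]
By (\ref{eq:nine}) and (\ref{eq:indep}), it follows that
\begin{equation}\label{eq:three}
\hh(u_1,u_2,m_0|S)\approx3.
\end{equation}
By (F1) and (\ref{eq:three}), $\hh(c_p|m_0,S)\approx1$. Hence
\begin{equation}\label{eq:cm}
\mbox{each $c_p$ is independent of $m_0$ given $S$.}
\end{equation}
Applying (F1) and (\ref{eq:anchor}) to the copy $W^{(s)}$ gives
\begin{equation}\label{eq:copy}
(c_p,S)\mbox{ determines }\xi^{(s)}_{\sigma(p)}\qquad\mbox{for }p\in\{s-1,s\}.
\end{equation}

Define $\Delta^{(s)}_\sigma=\xi_\sigma-\xi^{(s)}_\sigma$. For signals $U$ and $U'$, write $U\sim U'$ if $S$ determines $U-U'$.

\medskip\noindent{\it Step 1: the two differences within a copy are proportional.} The signal of $G_{g(s)}$ is a function of $(v_{g(s)},\Omega)$, so it is the same for $W$ and $W^{(s)}$. Both $\xi_3$ and $\xi_3^{(s)}$ are trivial. Hence (\ref{eq:xi}) shows that
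\begin{equation}\label{eq:step1}
\alpha_s\Delta^{(s)}_{\sigma(s)}+\beta_s\Delta^{(s)}_{\sigma(s-1)}\quad\mbox{is trivial.}
\end{equation}

\noindent{\it Step 2: $(m_0,S)$ determines every $\Delta^{(s)}_\sigma$.} By (\ref{eq:anchor}), (\ref{eq:copy}) and (F1), $(u_\sigma,m_0,S)$ determines $\Delta^{(s)}_\sigma$. By (\ref{eq:step1}), each of $\Delta^{(s)}_1$ and $\Delta^{(s)}_2$ determines the other. So both are determined by $(u_1,m_0,S)$ and by $(u_2,m_0,S)$. The claim follows from $(\ast)$ and (\ref{eq:three}).

\medskip\noindent{\it Step 3: neighboring copies agree.} Let $1\le s\le5$ and $\sigma=\sigma(s)$. The signal
\[
\Delta^{(s)}_\sigma-\Delta^{(s+1)}_\sigma=\xi^{(s+1)}_\sigma-\xi^{(s)}_\sigma
\]
is determined by $(c_s,S)$ according to (\ref{eq:copy}), and by $(m_0,S)$ according to Step 2. By $(\ast)$ and (\ref{eq:cm}), $\Delta^{(s)}_\sigma\sim\Delta^{(s+1)}_\sigma$.

\medskip Put $e_0=\Delta^{(1)}_2$ and $e_s=\Delta^{(s)}_{\sigma(s)}$ for $1\le s\le6$. Steps 1 and 3 give $e_s\sim-\alpha_s^{-1}\beta_se_{s-1}$ for $1\le s\le6$. Composing these six relations yields
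\begin{equation}\label{eq:hol}
e_6\sim\Theta e_0 .
\end{equation}
We also record a special case of (\ref{eq:copy}):
\begin{equation}\label{eq:ends}
(c_0,S)\mbox{ determines }\xi_2-e_0,\qquad (c_6,S)\mbox{ determines }\xi_2-e_6 .
\end{equation}

\subsection{The Contradiction}

We claim that $S$ determines $\xi_2$ in both cases.

\medskip\noindent{\it Case (I).} Here $\Theta=1$. By (\ref{eq:hol}) and (\ref{eq:ends}), both $(c_0,S)$ and $(c_6,S)$ determine $\xi_2-e_0$. In Set I, the arcs at $D_0$ show that $(c_0,c_6)$ determines $m_0$. By (F1), $(c_0,c_6,S)$ then determines $(m_0,u_2)$. So $\hh(c_0,c_6|S)\approx2$ by (\ref{eq:three}), which means that $c_0$ and $c_6$ are independent given $S$.

By $(\ast)$, $S$ determines $\xi_2-e_0$. By Step 2, $(m_0,S)$ then determines $\xi_2$. So does $(u_2,S)$, and $(\ast)$ proves the claim.

\medskip\noindent{\it Case (II).} In Set II, the arcs entering $A_0$ come from $T_6$, $B$ and a listener. So $(c_6,\bm)$ determines $c_0$. By (\ref{eq:ends}), $(c_6,S)$ determines $e_6-e_0$. By Step 2, so does $(m_0,S)$. Hence $e_6\sim e_0$, by $(\ast)$ and (\ref{eq:cm}).

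Together with (\ref{eq:hol}), this gives $(\Theta-\bI)e_0\sim0$. Since $\Theta-\bI$ is invertible, $S$ determines $e_0$. By (\ref{eq:ends}), $(c_0,S)$ then determines $\xi_2$. So does $(u_2,S)$.

The arcs at $D_0$ show that $(c_0,u_2)$ determines $m_0$. So $\hh(c_0,u_2|S)\approx2$, and $c_0$ and $u_2$ are independent given $S$. The claim follows from $(\ast)$.

\medskip In both cases $\xi_2$ is determined by $S$ and by $u_2$, which are independent by (\ref{eq:three}). So $\xi_2$ is trivial. By (\ref{eq:xi}), (\ref{eq:anchor}) and (F4), $u_1$ alone determines $v_1,v_2,v_3$.

Fix $s\in\{1,\dots,6\}$. Of the two messages $c_{s-1}$ and $c_s$, let $c'$ be the one on ring 1 and $c''$ the one on ring 2. By (F3), $(u_1,c',c'')$ determines $m_s$. By (F1) and (\ref{eq:nine}), $c''$ is independent of $(u_1,m_0,\bm)$, and the latter determines $c'$. So $c''$ and $m_s$ are independent given $(u_1,c')$, and $(\ast)$ shows that $(u_1,c')$ determines $m_s$.

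Consequently, the four messages $u_1,c_1,c_3,c_5$ determine $\bm$. Since $\hh(\bm)\approx 6$, we obtain
\[
6\le 4+C_0\epsilon+o(1).
\]
Thus $\epsilon\ge2/C_0$, and Lemma \ref{lem:conv} holds with $\delta=\min(1/4,\,2/C_0)$.\hfill\QED

\section{DoF Achievability: Proof of Lemma \ref{lem:ach}}\label{sec:ach}

In this section we consider Set I with $q\ge2$, or Set II with $q=1$. Each message carries a vector in $\mathbb C^q$ every two slots, and we denote the vector by the name of the message. The first uplink slot carries the 68 main messages, and the second carries the 59 background messages.

\subsection*{Principle of the beamforming design}

We construct a $9q$-dimensional subspace $\mathcal Z\subset\mathbb C^{68q}$ of labelings of the main arcs. On $\mathcal Z$, the outgoing labels of every user will be a linear function of its incoming labels. We then align the uplink so that the relay observes the main messages exactly modulo $\mathcal Z$. This takes $68q-9q=59q$ dimensions, which is the number of relay antennas.

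\subsection{The Subspace $\mathcal Z$}

Choose $u_1,u_2,\tau_0,\dots,\tau_6\in\mathbb C^q$ freely, and put
\begin{gather*}
c_7=u_1,\qquad c_8=u_2,\qquad c_s=u_{\sigma(s)}+\tau_s\quad(0\le s\le6),\qquad v_g=\mu_gu_1+\nu_gu_2,\\
m_s=\alpha_sc_s+\beta_sc_{s-1}-v_{g(s)}=\alpha_s\tau_s+\beta_s\tau_{s-1}\quad(1\le s\le6).
\end{gather*}
Then $(\tau_0,\dots,\tau_6)\mapsto(\tau_0,\bm)$ is a linear bijection, and $\tau_6-\Theta\tau_0$ is a linear function of $\bm$. Define
\[
m_0=c_6-c_0=\tau_6-\tau_0\quad\mbox{for Set I},\qquad\qquad m_0=c_0-c_8=\tau_0\quad\mbox{for Set II}.
\]
In both cases $(m_0,\bm)$ determines all $\tau_s$ linearly. For Set I this uses the invertibility of $\Theta-\bI$.

Label every arc leaving $T_p$ by $c_p$, and every arc leaving $G_g$ by $v_g$. It remains to label the arcs that enter the adders from outside the rings. Let $T_{p'}$ be the tap preceding $A_p$ on its ring. The difference $c_p-c_{p'}$ is the sum of a linear function of $\bm$ and a linear function of $m_0$. Put the first on $B\to A_p$ and the second on $F\to A_p$.

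In Set II the arc $F\to A_0$ is absent, and it is not needed. Indeed $\Theta=1$ there, so $c_0-c_6=\tau_0-\tau_6$ depends only on $\bm$. We label $L_1\to A_0$ by zero.

The resulting labelings form a subspace $\mathcal Z$ of dimension $9q$, with coordinates $(u_1,u_2,m_0,\bm)$. For each main arc $e$ leaving a user $i$, the construction provides a linear map $\Lambda_e$ such that the \emph{syndrome}
\begin{equation}\label{eq:syn}
y_e=w_e-\Lambda_e(w_{{\rm in}(i)})
\end{equation}
vanishes for all $w\in\mathcal Z$. Here $w_{{\rm in}(i)}$ lists the labels on the main arcs entering $i$. For an adder, $\Lambda_e$ is the sum of its incoming labels.

\subsection{From users to the relay}

Let $i$ be one of the 29 users on the sides or in the core. It sends $r_i\le M_i$ messages, and $\sum_ir_i=61$. On the part of $\mathcal Z$ where $m_0=0$ and $\bm=0$, its incoming labels are a linear function $\bJ_i$ of $(u_1,u_2)$. Let $\bx_i$ be its block of rows in $\bx$. For generic $\bx$, the maps $\bJ_i$ and $\bx_i$ have the same null space:
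\begin{itemize}
\item on side $\sigma$, both null spaces are $\{u_\sigma=0\}$;
\item for $C,D_1,\dots,D_6$, both maps are injective;
\item for $G_g$, both maps equal $[\mu_g\ \nu_g]$.
\end{itemize}
We can therefore choose an injective $qM_i\times qr_i$ beamforming matrix $\bP_i$ with $\bP_i\bJ_i=\bx_i$. We take it to depend rationally on $\bx$, by sending a fixed complement of the range of $\bJ_i$ to fixed vectors.

Let $\bP$ be the block diagonal matrix of the $\bP_i$. Its range has dimension $61q$ and contains the range of $\bx$. For fixed $\bx$, a generic $\bH$ with $\bH\bx=0$ is a generic linear map on the quotient by the range of $\bx$. The range of $\bP$ has dimension $59q$ in this quotient. By Lemma \ref{lem:gen}, almost surely
\begin{equation}\label{eq:rank}
{\rm rank}(\bH\bP)=59q .
\end{equation}

For $w\in\mathcal Z$, the total contribution of these 29 users at the relay does not depend on $(u_1,u_2)$, because $\bH\bx=0$. It therefore has the form ${\bf E}\bm+{\bf E}_0m_0$ for fixed matrices ${\bf E}$ and ${\bf E}_0$. The hubs have square invertible channel matrices. Hub $B$ transmits $-\bH_B^{-1}{\bf E}\bm$, and hub $F$ transmits $-\bH_F^{-1}{\bf E}_0m_0$. The listeners stay silent.

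With these beamformers, the linear map from $\mathbb C^{68q}$ to the relay vanishes on $\mathcal Z$. By (\ref{eq:rank}) its rank is $59q$, so its null space is exactly $\mathcal Z$. Now let the users send arbitrary, independent symbols. The relay can compute every linear function of them that vanishes on $\mathcal Z$, up to noise of bounded variance. In particular, it can compute all the syndromes.

In the second slot only $B$ transmits. It sends the $59q$ background symbols, and the relay inverts $\bH_B$.

\subsection{From the relay to users}

Consider the syndromes of the main arcs that do not leave a hub. Their scalar components are linearly independent, for the following reason. The label of $B\to A_p$ appears in only one of these syndromes, namely that of $A_p\to T_p$. So no linear relation can involve the syndrome of an adder. Once the arcs leaving hubs and adders are set aside, the remaining arcs form an acyclic graph, and their syndromes are triangular.

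Complete these syndromes to a basis of the $59q$-dimensional space of linear functions vanishing on $\mathcal Z$, and assign the added functions to $B$. The relay must now deliver 59 blocks of $q$ symbols for this basis, and 59 background blocks.

Each gain user has $M_i=1$ and needs two blocks. Every other user needs at most $M_i$ blocks. We schedule them as follows.
\begin{itemize}
\item The first downlink slot carries all basis blocks except one for each gain user, together with three background blocks.
\item The second carries the three remaining basis blocks and 56 background blocks.
\end{itemize}
In each slot the $59q$ streams are assigned to $59q$ distinct receive antennas. The channel from the relay to these antennas is almost surely invertible, so the relay delivers the streams by zero forcing.

Each hub has $59q$ antennas and an invertible channel. It therefore recovers all streams, hence the whole basis, and hence its own syndromes. Every user now adds $\Lambda_e(w_{{\rm in}(i)})$ to the noisy syndrome (\ref{eq:syn}). This gives it $w_e$ plus Gaussian noise of bounded variance.

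None of the matrices above depends on $P$. Gaussian codebooks with power a fixed fraction of $P$ therefore meet all power constraints and give each message $q$ DoF per two slots. The uplink and downlink run simultaneously on consecutive blocks, so $q/2$ DoF per message are achieved.\hfill\QED

\section{Conclusion}

The DoF of a generic wireless network need not scale with its antennas. In the MIMO $Y$ channel, a spatial extension can raise or lower the normalized DoF, and no coding strategy removes the difference. Unlike time slots, additional antennas replace commuting channel gains by noncommuting ones, and a set of unicast messages can detect this change. Equality between spatially normalized DoF and DoF must therefore be proved for each network separately.

Three questions remain open here. The first is whether scale invariance holds for the $Y$ channel with equal antenna numbers and all messages active. The second is how large the ratio between $d(q)/q$ and $d(1)$ can be. The third is whether polynomial identities of larger matrices can be encoded in the same way, so that the normalized DoF first change at an arbitrarily large scale.

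\appendix
\section*{Appendix}

\section{Generic Channels: Proof of Lemma \ref{lem:gen}}\label{app:gen}

The admissible matrices $\bx$ of rank $2q$ form an open subset of an affine space. Over each of them, the solutions of $\bH\bx=0$ form a linear space of the same dimension. The pairs $(\bx,\bH)$ thus form a vector bundle, which is irreducible.

For $\sigma=1,2$, consider the square submatrix of $\bH$ given by side $\sigma$ and the core without $G_1$. For generic $\bH$ both submatrices are invertible, and they determine $\bx$ uniquely and rationally. This $\bx$ has rank $2q$. Indeed, the $27q$ core columns of $\bH$ are independent, so $\bx^{(\sigma)}$ is injective on side $\sigma$, while it vanishes on the other side. Hence $(\bx,\bH)\mapsto\bH$ is birational, which proves the first assertion.

It follows that the blocks $\mu_2,\nu_2,\mu_3,\nu_3$ are generic, which gives (a). If $q=1$, the commutator $\Theta$ equals 1. If $q\ge2$, let $\omega=e^{2\pi\sqrt{-1}/q}$. Take $\kappa_3={\rm diag}(1,\omega,\dots,\omega^{q-1})$, and let $\kappa_2$ be the cyclic shift matrix. Then $\Theta=\omega^{\pm1}\bI$. So $\det(\Theta-\bI)$ is a nonzero rational function of $\bx$, which gives (b).\hfill\QED

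\section{The Signal of a Gain User: Proof of (F4)}\label{app:signal}

Write $G=G_g$, $v=v_g$ and $X=X_G$, and let $W'$ denote all messages other than $v$. For small enough $\eta>0$, we can split the relay noise as $Z_R=\bH_GZ'+Z''$. Here $Z'\sim\mathcal{CN}(0,\eta\bI)$ and $Z''$ are independent nondegenerate Gaussian vectors, independent across time. Put $\tilde X=X+Z'$.

Given the downlink noises, the joint density of $(v,W',\tilde X^n,Y_R^n)$ is
\[
\Big[p(v)\prod_t p\big(\tilde X(t)\,\big|\,v,Y_R^{t-1}\big)\Big]\Big[p(W')\prod_t p\big(Y_R(t)\,\big|\,\tilde X(t),W',Y_R^{t-1}\big)\Big].
\]
So $v$ and $W'$ are conditionally independent given $(\tilde X^n,\Omega)$. User $C$ decodes $v$ from $\Omega$ and part of $W'$. Hence
\[
H(v|\tilde X^n,\Omega)=H(v|W',\tilde X^n,\Omega)=o(nR).
\]

Let $[X^n]$ be the rounded signal, which is a function of $(v,\Omega)$. The pair $(W,\Omega)$ is a function of $W$, $Z_R^n$ and the downlink noises. Therefore
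\[
I\big(v;\tilde X^n\,\big|\,[X^n],\Omega\big)\le h\big(\tilde X^n-[X^n]\big)-h\big(Z'^{\,n}\,\big|\,W,\Omega\big)\le O(n)-h\big(Z'^{\,n}\,\big|\,Z_R^n\big)=O(n).
\]
Adding the last two displays gives $H(v\,|\,[X^n],\Omega)\le O(n)+o(nR)$, which is (F4).\hfill\QED

\end{document}
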